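\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sg}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}

\begin{document}

\title[Hitchin's Conjecture]{Bernstein-Gelfand-Gelfand operators, multiples of $\rho$ and the Hitchin conjecture on primitive forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

\

A complex simple Lie algebra $\g$ splits under a principal s-triple into simple modules whose dimensions are the degrees of the primitive invariant forms on $\g$. Hitchin conjectured that the forms do not vanish on the corresponding modules. Jia recently proved this for $\mathfrak{sl}_n$ in prime degree.

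Here the conjecture is proved in prime degree for every simple Lie algebra. In any given degree it is proved for all but finitely many simple Lie algebras, with an explicit bound on the possible exceptions. It is also proved for the largest exponent in types $A$ and $C$. The full conjecture is not settled. The proofs use a Bernstein-Gelfand-Gelfand operator evaluated at multiples of $\rho$, a polynomial in the Casimir element, and a positivity property of binary forms.

\section{Introduction}

All Lie algebras are complex, except for the reductions modulo $p$ in Section 6.

\subsection{}\label{1.1}

Let $\g$ be a simple Lie algebra of rank $\ell$, with Weyl group $W$ and exponents $m_1,\ldots,m_\ell$. Let $e,h,f$ be a principal s-triple and $\s$ its span. By \cite{K1}, $\g$ is a direct sum of simple $\s$ modules of dimensions $2m_i+1$.

The same integers are the degrees of the primitive generators of $(\bigwedge\g^*)^\g$. Fix an exponent $m$, put $N=2m+1$, and let $P^N$ be the space of primitive forms of degree $N$. It has dimension one, except in type $D_{m+1}$ with $m$ odd, where it has dimension two. We say that $\omega\in P^N$ \textit{detects} a subspace $V$ of dimension $N$ if $\omega$ is non-zero on $\bigwedge^NV$.

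\subsection{}\label{1.2}

In his study of polyvector fields on moduli spaces of bundles, Hitchin \cite{H1} conjectured that each non-zero $\omega\in P^N$ detects some simple $\s$ submodule of dimension $N$. We shall work with the following assertion.

\medskip
$H(\g,N)$: \textit{every simple $\s$ submodule of $\g$ of dimension $N$ is detected by some element of $P^N$.}
\medskip

This is the conjecture itself when $\dim P^N=1$. It implies the conjecture when $\dim P^N=2$ (see \ref{2.1}).

Bushek and Kumar \cite{BK} reduced the conjecture to the simply-laced case. Hitchin returned to it in \cite{H2}, in connection with calibrations. The strongest result known to us is that of Jia \cite{Ji}, who proved it for $\mathfrak{sl}_n$ when $N$ is an odd prime.

\subsection{}\label{1.3}

Our result is the following. The subscripts of $\mathfrak{sl}_n,\mathfrak{sp}_n,\mathfrak{so}_n$ give the dimension of the defining module.

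\begin{thm} Let $m$ be an exponent of $\g$ and $N=2m+1$.

(i) If $N$ is prime, then $H(\g,N)$ holds.

(ii) For fixed $N$, the assertion $H(\g,N)$ holds for all but finitely many $\g$. More precisely there is a set $E_m$ of fewer than $m^2$ integers, none exceeding $(8m^2)^{m^2}$, such that for $n\notin E_m$ it holds for
$$\mathfrak{sl}_n,\qquad \mathfrak{sp}_n,\qquad \mathfrak{so}_n\ (n \text{ odd}),\qquad \mathfrak{so}_{n+1}\ (n\text{ odd},\ n\neq N).$$

(iii) $H(\g,N)$ holds if $\g$ is of type $A$ or $C$ and $m$ is its largest exponent.
\end{thm}

\subsection{}\label{1.4}

This falls short of the full conjecture. For composite $N$ we do not prove that $E_m$ is empty, although we know no element of it, and we do not treat type $D_{m+1}$. Of the $27$ pairs $(\g,N)$ with $\g$ exceptional, ten are not covered:
$$F_4:15,\qquad E_6:9,15,\qquad E_7:15,27,35,\qquad E_8:15,27,35,39.$$

\subsection{}\label{1.5}

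Our argument in prime degree has some resemblance to Joseph's proof \cite{Jo} of the analogue of the Kostant Clifford algebra conjecture, which also compares the invariants of $\g$ with a principal s-triple. Joseph replaces the invariants by polynomials, applies the Bernstein-Gelfand-Gelfand (BGG) operators, and evaluates at multiples of $\rho$. There all simple coroots take the same value, so that one need not know the polynomials explicitly.

We work with the symmetric group on the $N$ arguments of $\omega$ as the Weyl group. The value of $\omega$ on $V$ is encoded by a polynomial. Its central coefficient is given by a BGG operator applied to a power of the product of the \textit{affine} simple roots. When $N$ is a prime $p$, only multiples of $\rho$ contribute modulo $p$, and on these the affine simple roots are all equal. This leads to a congruence valid in every representation of every $\g$ (Proposition \ref{3.4}).

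For composite $N$ we encode all the classical algebras by one central element of $U(\s)$. Its values on the simple $\s$ modules form a polynomial in the dimension. We show that this polynomial is non-zero by a positivity argument at one special value.

\subsection{}\label{1.6}

Part (i) for $\mathfrak{sl}_n$ is Jia's theorem. We include a proof because it takes only a few lines here, and claim no novelty for that case. Treating $n$ as a variable goes back to Feigin's algebras $\mathfrak{gl}(\lambda)$ \cite{F}. The value at $n=m$ of the polynomial in \ref{4.1} is, up to an explicit factor, the constant in Dzhumadil'daev's Wronskian formula for the standard polynomial in operators $a(z)\partial^m$ (see \cite{DY}). His result would give another proof that this polynomial is non-zero.

\section{Traces and Words}

\subsection{}\label{2.1}

Write $s_r(y_1,\ldots,y_r)=\sum_{\sigma\in S_r}\sg(\sigma)y_{\sigma(1)}\cdots y_{\sigma(r)}$ for the standard polynomial. For a finite dimensional representation $\pi$ of $\g$ put
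$$\omega_\pi(y_1,\ldots,y_N)=\tr s_N(\pi y_1,\ldots,\pi y_N).$$
Up to a non-zero scalar this is the transgression of the invariant polynomial $y\mapsto\tr\pi(y)^{m+1}$. It therefore lies in $P^N$ (see \cite{K2}). We shall usually omit $\pi$ inside a trace.

Let $V\subset\g$ be a simple $\s$ module of dimension $N$, with highest weight vector $x$. The elements $x_k=(\ad f)^kx$, $0\leq k\leq 2m$, form a basis of $V$, and $(\ad f)^Nx=0$. Put
$$T_\pi(x)=\tr\big(x_0\,s_{2m}(x_1,\ldots,x_{2m})\big).$$
A cycle of length $N$ is an even permutation, so
$$\omega_\pi(x_0,\ldots,x_{2m})=N\,T_\pi(x).\eqno{(1)}$$
Thus $H(\g,N)$ holds if for each $x$ we can find $\pi$ with $T_\pi(x)\neq0$.

Suppose $\dim P^N=2$. The highest weight vectors of weight $2m$ then span a plane, on which each $\omega\in P^N$ defines a binary form $x\mapsto\omega(x_0,\ldots,x_{2m})$ of degree $N$. If some non-zero $\omega$ detected no submodule, these binary forms would all be multiples of a single one. They would then have a common zero $x\neq0$, contrary to $H(\g,N)$. This justifies the claim in \ref{1.2}.

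\subsection{}\label{2.2}

For $\nu\in\mathbb N^N$ put
$$w_\nu=\tr(f^{\nu_1}x\,f^{\nu_2}x\cdots f^{\nu_N}x).$$
Let $F\mapsto\langle F\rangle$ be the linear form on $\mathbb C[u_1,\ldots,u_N]$ sending $u^\nu$ to $w_\nu$. Read indices modulo $N$. Applying $\ad f$ to the $i$-th factor $x$ corresponds to multiplication by
$$a_i:=u_i-u_{i+1}.$$
Put
$$\Delta(a)=\det(a_i^{k-1})_{i,k=1}^N=\prod_{i<j}(a_j-a_i),\qquad \Phi(u)=\Delta(a_1,\ldots,a_N)=\sum_\nu\Phi_\nu u^\nu.$$
Then $(1)$ becomes
$$N\,T_\pi(x)=\langle\Phi\rangle=\sum_\nu\Phi_\nu w_\nu.\eqno{(2)}$$

The polynomial $\Phi$ has integer coefficients and is homogeneous of degree $mN$. Both $\Phi_\nu$ and $w_\nu$ are unchanged by cyclic rotation of $\nu$. We write $c_m$ for the central coefficient $\Phi_{(m,\ldots,m)}$. Each of the $mN$ linear factors of $\Phi$ has coefficients whose absolute values sum to at most $4$. Hence
$$|c_m|\leq4^{mN}.\eqno{(3)}$$

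\section{The BGG Operator at Multiples of $\rho$}

\subsection{}\label{3.1}

The BGG operator \cite{BGG} attached to the longest element of $S_N$ acts on $\mathbb C[t_1,\ldots,t_N]$ by
$$AK=\Delta(t)^{-1}\sum_{\sigma\in S_N}\sg(\sigma)\,\sigma K.$$
We apply it to
$$K(t)=\prod_{i=1}^N(t_i-t_{i-1})^m,\qquad t_0=t_N.$$
The linear forms $t_i-t_{i-1}$ are the simple roots of type $A_{N-1}$ together with the lowest root. Since $K$ and $\Delta$ have the same degree, $AK$ is a scalar. We evaluate it at $\rho=(0,1,\ldots,N-1)$.

\begin{lemma} One has $(m!)^Nc_m=\Delta(\rho)AK=\sum_{\sigma\in S_N}\sg(\sigma)K(\sigma\rho)$.
\end{lemma}

\begin{proof} Differentiating $\Phi$ with respect to $u_i$ amounts to applying $\partial/\partial a_i-\partial/\partial a_{i-1}$ to $\Delta(a)$. Hence $(m!)^Nc_m=K(\partial)\Delta$.

The monomials of $\Delta$ are the $a^{\sigma\rho}$, with coefficients $\sg(\sigma)$. So $K(\partial)\Delta$ is $\prod_{k<N}k!=\Delta(\rho)$ times the signed sum of the coefficients of the $t^{\sigma\rho}$ in $K$. This signed sum is the coefficient of $t^\rho$ in $\Delta(t)AK$, namely $AK$. The second equality is the definition of $A$, evaluated at $\rho$.
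\end{proof}

\subsection{}\label{3.2}

For the rest of this section $N=p$ is prime.

\begin{lemma} The integer $c_m$ is divisible by $p$, and $c_m/p\equiv-1/m!$ modulo $p$.
\end{lemma}

\begin{proof} The sum in Lemma \ref{3.1} runs over the orderings of $\{0,\ldots,p-1\}$. Rotating an ordering changes neither its sign nor the value of $K$. So the sum equals $p\Sigma$, where $\Sigma$ is the corresponding sum over cyclic orderings.

Compute $\Sigma$ in $\mathbb F_p$. Translation by $1$ is an even permutation of $\mathbb F_p$ and preserves $K$. Its orbits of size $p$ on the set of cyclic orderings therefore contribute zero. A cyclic ordering is fixed exactly when its successor map commutes with translation. Such an ordering is a multiple $d\rho=(0,d,2d,\ldots)$ of $\rho$, with $d\in\mathbb F_p^*$.

On $d\rho$ all the $t_i-t_{i-1}$ take the value $d$, so $K(d\rho)=d^{mp}=d^m$. By Zolotarev's lemma the sign of multiplication by $d$ is the Legendre symbol, which is also $d^m$. Each of these $p-1$ terms is thus $d^{2m}=1$, and $\Sigma\equiv-1$. Finally $(m!)^p\equiv m!\not\equiv0$.
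\end{proof}

\subsection{}\label{3.3}

\begin{lemma} If $\nu_i<p$ for all $i$, then $p$ divides $\Phi_\nu$.
\end{lemma}

\begin{proof} Treat the $a_i$ as independent variables and put
$$R=\mathbb F_p[a_1,\ldots,a_p]/(a_1^p,\ldots,a_p^p),\qquad b=a_1+\cdots+a_p.$$
The product $b\Delta$ is the determinant obtained from $\Delta$ by raising the exponent $p-1$ to $p$. So $b\Delta=0$ in $R$.

Since $b^p=\sum a_i^p$, we may take $b,a_2,\ldots,a_p$ as variables, and we see that $R$ is free over $\mathbb F_p[b]/(b^p)$. Consequently $\Delta\in b^{p-1}R$. In the polynomial ring, $\Delta$ therefore lies in the ideal $(b,a_1^p,\ldots,a_p^p)$.

Under the substitution $a_i=u_i-u_{i+1}$, the element $b$ becomes zero and $a_i^p$ becomes $u_i^p-u_{i+1}^p$. Hence $\Phi\in(u_1^p,\ldots,u_p^p)$ modulo $p$.
\end{proof}

\subsection{}\label{3.4}

Let $\mathcal O\subset\mathbb C$ be a local ring whose maximal ideal $\mathfrak m$ contains $p$.

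\begin{prop} Suppose $N=p$ is prime and that $\pi(f),\pi(x)$ are given by matrices over $\mathcal O$. Then $T_\pi(x)\in\mathcal O$ and
$$T_\pi(x)\equiv-\frac1{m!}\big(\tr f^mx\big)^p\mod\mathfrak m.\eqno{(4)}$$
\end{prop}

\begin{proof} The only exponent $\nu$ of total degree $mp$ fixed by rotation is $(m,\ldots,m)$. All other orbits have size $p$. Dividing $(2)$ by $p$ gives
$$T_\pi(x)=\frac{c_m}p\tr\big((f^mx)^p\big)+{\sum_\nu}'\,\Phi_\nu w_\nu,$$
where the sum is over representatives of these other orbits.

Every term of the sum lies in $\mathfrak m$. If all $\nu_i<p$, this is Lemma \ref{3.3}. Otherwise reduce the matrices modulo $\mathfrak m$. There $[f^p,x]=(\ad f)^px=0$, so the nilpotent matrix $f^p$ commutes with both $f$ and $x$. A word containing $f^p$ is then nilpotent, and its trace vanishes.

It remains to use Lemma \ref{3.2} and the identity $\tr(M^p)=(\tr M)^p$, which holds in characteristic $p$.
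\end{proof}

\section{A Polynomial in the Casimir Element}

\subsection{}\label{4.1}

In this section $m\geq1$ is arbitrary. The Casimir element $\Omega=(h+1)^2+4fe$ acts by $n^2$ on the simple $\s$ module $M_n$ of dimension $n$. Under the adjoint action, $x=e^m$ generates a simple submodule of $U(\s)$ of dimension $N$. Define $x_k=(\ad f)^kx$ as before.

\begin{lemma} There is a polynomial $q_m$, with integer coefficients and of degree less than $m^2$, such that in $U(\s)$
$$s_{2m}(x_1,\ldots,x_{2m})=q_m(\Omega)f^m.\eqno{(5)}$$
\end{lemma}

\begin{proof} Applying $\ad f$ to the left hand side produces terms with a repeated argument or with the argument $x_{2m+1}=0$. So this element commutes with $f$. Its weight is $\sum_{k=1}^{2m}(2m-2k)=-2m$. The centralizer of $f$ in $U(\s)$ is $\mathbb C[\Omega,f]$, and this gives $(5)$. Comparing degrees in the canonical filtration gives $2\deg q_m+m\leq2m^2$.

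For integrality, let $\lambda$ be an indeterminate and map $U(\s)$ to differential operators in $z$ by
$$f=\partial,\qquad h=2z\partial-(\lambda-1),\qquad e=-z^2\partial+(\lambda-1)z.\eqno{(6)}$$
Then $\Omega$ becomes $\lambda^2$. The left hand side of $(5)$ becomes a $\mathbb Z[\lambda]$ linear combination of the $z^i\partial^j$, and the right hand side becomes $q_m(\lambda^2)\partial^m$.
\end{proof}

\subsection{}\label{4.2}

For $\lambda=n$ the operators $(6)$ realize $M_n$ on the polynomials of degree less than $n$, by integer matrices. On $z^j$ the operator $e^mf^m$ acts by $(m!)^2\binom jm\binom{n-1-j+m}m$. Summing over $j$ gives
$$\tau_m(n):=\tr_{M_n}(e^mf^m)=(m!)^2\binom{n+m}{2m+1},$$
which is non-zero for $n>m$. By $(5)$,
$$T_{M_n}(e^m)=q_m(n^2)\,\tau_m(n).\eqno{(7)}$$

\subsection{}\label{4.3}

\begin{lemma} Let $\g$ be one of the algebras listed in Theorem \ref{1.3}(ii), and let $m$ be an exponent of $\g$. Then $n>m$, and $H(\g,N)$ holds if $q_m(n^2)\neq0$.
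\end{lemma}

\begin{proof} The defining module $\pi$ restricts to $\s$ as $M_n$, or as $M_n\oplus M_1$ in the case of $\mathfrak{so}_{n+1}$. Type $D_{m+1}$ has been excluded. So $m$ is an exponent of multiplicity one, it satisfies $m<n$, and it is odd unless $\g=\mathfrak{sl}_n$.

It follows that the matrix $\pi(e)^m$ is non-zero and belongs to $\pi(\g)$. It is the highest weight vector of the unique simple submodule of dimension $N$. Now apply $(1)$ and $(7)$.
\end{proof}

\subsection{}\label{4.4}

\begin{cor} If $N=p$ is prime, then $q_m(n^2)\equiv-1/m!$ modulo $p$ for all integers $n$. In particular $q_m(n^2)\neq0$.
\end{cor}

\begin{proof} By Lemma \ref{4.1} the residue of $q_m(n^2)$ depends only on $n$ modulo $p$. We may therefore assume $p\leq n+m<2p$. Then $n>m$ and $\tau_m(n)$ is prime to $p$. By $(4)$ and $(7)$,
$$q_m(n^2)\tau_m(n)\equiv-\tau_m(n)^p/m!\equiv-\tau_m(n)/m!,$$
and we cancel $\tau_m(n)$.
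\end{proof}

\section{The Largest Exponent}

We now show that $q_m((m+1)^2)\neq0$ for every $m$. The method is to write the alternating trace as the mean value of a function which does not change sign.

\subsection{}\label{5.1}

Let $H_d$ be the space of binary forms of degree $d$, and put $H=H_m\cong M_{m+1}$. Give $H$ an $SU(2)$ invariant Hermitian product $\langle\ ,\ \rangle$, linear in the second variable.

Let $V$ be the unique simple submodule of $\End H$ of dimension $N$. It is generated by $e^m$. By uniqueness it is stable under taking adjoints, so its Hermitian elements make up a real form $V_{\mathbb R}$. Choose a basis $X_1,\ldots,X_N$ of $V_{\mathbb R}$. For $u\in H$ put
$$F(u)=\sum_{\sigma\in S_N}\sg(\sigma)\langle u,X_{\sigma(1)}u\rangle\prod_{i=1}^m\langle u,X_{\sigma(2i)}X_{\sigma(2i+1)}u\rangle.$$

\begin{lemma} The mean of $F$ for the standard complex Gaussian measure on $H$ equals $m!\,\tr s_N(X_1,\ldots,X_N)$.
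\end{lemma}

\begin{proof} By Wick's formula, the mean of $\prod_{i=0}^m\langle u,Y_iu\rangle$ is a sum over the permutations of $\{0,\ldots,m\}$. Each permutation contributes the product, over its cycles, of the traces of the corresponding products of the $Y_i$. Take $Y_0=X_{\sigma(1)}$ and $Y_i=X_{\sigma(2i)}X_{\sigma(2i+1)}$, and alternate over $\sigma$.

A cycle not containing $0$ gives the trace of a product of an even number of the $X_j$. Rotating such a product is an odd permutation, so this term vanishes after alternation. There remain the $m!$ cycles of length $m+1$. Each contributes $\tr s_N(X_1,\ldots,X_N)$, since permuting blocks of length two is an even permutation.
\end{proof}

\subsection{}\label{5.2}

\begin{lemma} The function $G=(\sqrt{-1})^{-m}F$ is real. For $u\neq0$ one has $G(u)=0$ if and only if $Xu=0$ for some non-zero $X\in V_{\mathbb R}$.
\end{lemma}

\begin{proof} Put $\alpha(v)=\operatorname{Re}\langle u,v\rangle$ and $\beta(v,w)=\operatorname{Im}\langle v,w\rangle$. The number $\langle u,X_ju\rangle$ is real. Moreover $\langle u,X_jX_ku\rangle=\langle X_ju,X_ku\rangle$, and alternation removes the real part of this. So $G(u)$ is a fixed positive multiple of
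$$(\alpha\wedge\beta^m)(X_1u,\ldots,X_Nu).$$

The vectors $X_ju$ lie in the real space $\mathbb Ru\oplus u^\perp$, which has dimension $N$. On this space $\beta$ has kernel $\mathbb Ru$, and $\alpha(u)\neq0$. Thus $\alpha\wedge\beta^m$ is a volume form on it. Hence $G(u)=0$ exactly when the $X_ju$ are linearly dependent over $\mathbb R$.
\end{proof}

\subsection{}\label{5.3}

For a binary form $v$ put $v^*(z_1,z_2)=\overline{v(-\bar z_2,\bar z_1)}$. This antilinear map commutes with $SU(2)$. The zeros of $v^*$ in $\mathbb P^1$ are the antipodes of those of $v$. Let $Z\subset H$ consist of $0$ and the forms having a pair of antipodal zeros.

\begin{lemma} If $u\notin Z$, then $G(u)\neq0$.
\end{lemma}

\begin{proof} Let $B$ be a non-degenerate invariant bilinear form on $H$. By Schur's lemma we may scale it so that $\langle v,w\rangle=B(v^*,w)$.

For $\phi\in H_{2m}^*$ define $X_\phi\in\End H$ by $B(v,X_\phi w)=\phi(vw)$. The map $\phi\mapsto X_\phi$ is injective and equivariant, so its image is $V$. We have
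$$\langle v,X_\phi w\rangle=\phi(v^*w).$$

Suppose that $X_\phi$ is Hermitian and $X_\phi u=0$. Taking $w=u$ shows that $\phi$ vanishes on $uH$. Taking $v=u$ shows that it vanishes on $u^*H$.

Since $u\notin Z$, the forms $u,u^*$ are coprime. The map $H\oplus H\to H_{2m}$ given by $(v,w)\mapsto uv+u^*w$ then has a one dimensional kernel, and so is surjective. Hence $\phi=0$, and Lemma \ref{5.2} applies.
\end{proof}

\subsection{}\label{5.4}

\begin{prop} For all $m\geq1$ one has
$$q_m\big((m+1)^2\big)=\frac{c_m(m!)^{4m}}N\neq0.\eqno{(8)}$$
\end{prop}

\begin{proof} An element of $Z$ has the form $l\,l^*g$, where $l$ is a linear form given up to a scalar and $g\in H_{m-2}$. (For $m=1$ we have $Z=\{0\}$.) So $Z$ is a closed semi-algebraic set of real dimension at most $2+2(m-1)=2m$, in a real space of dimension $2m+2$. Its complement is therefore connected and of full measure.

By Lemma \ref{5.3}, $G$ has constant non-zero sign on this complement, and so its mean is non-zero. By Lemma \ref{5.1} the alternating trace is non-zero on $\bigwedge^NV$. By $(1)$ and $(7)$ this says that $q_m((m+1)^2)\neq0$.

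For the formula, note that $f^{m+1}=0$ on $M_{m+1}$. Hence only $\nu=(m,\ldots,m)$ contributes to $(2)$. The operator $f^me^m$ has rank one and trace $(m!)^2$, so $N\,T_{M_{m+1}}(e^m)=c_m(m!)^{2N}$. Comparing with $(7)$ gives $(8)$.
\end{proof}

\section{The Exceptional Algebras and the Double Exponent}

\subsection{}\label{6.1}

In this section $N=p$ is prime and we assume the following.

\medskip
$(*)$ \textit{The prime $p$ divides neither $|W|$ nor any of the integers $2m_i+1$ different from $p$.}
\medskip

Choose a valuation ring $\mathcal O$ of $\mathbb C$ whose maximal ideal $\mathfrak m$ contains $p$. Its residue field $k$ is algebraically closed.

Let $\g_{\mathcal O}$ be the $\mathcal O$ span of a Chevalley basis, with the simple coroots as basis of the Cartan subalgebra. Let $e_i,h_i,f_i$ be the generators. We may take $f=\sum f_i$, $h=\sum r_ih_i$ and $e=\sum r_ie_i$, where $h$ is the sum of the positive coroots. The $r_i$ are integers, so $e,h,f\in\g_{\mathcal O}$.

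Put $\bar\g=\g_{\mathcal O}\otimes k$, with Cartan subalgebra $\bar{\mathfrak h}$. It is the Lie algebra of the simply connected group $\bar G$ over $k$, and it is graded by the height of roots. Since $p\nmid|W|$, the following facts hold (\cite{V}; see also \cite[Sect.~7]{Ja}).

\medskip
(a) Restriction is an isomorphism of $k[\bar\g]^{\bar G}$ onto $k[\bar{\mathfrak h}]^W$.

(b) The centralizer of $f$ in $\bar\g$ has dimension $\ell$. The algebra $k[\bar\g]^{\bar G}$ has $\ell$ homogeneous generators, whose differentials at $f$ are linearly independent.
\medskip

The differentials at $f$ of invariants vanish on $[f,\bar\g]$. By (b) this subspace is exactly their common kernel.

\subsection{}\label{6.2}

Let $x\in\g$ be any non-zero highest weight vector of weight $2m$ for $\s$. It has height $m$. Since $\mathcal O$ is a valuation ring, we may scale $x$ so that it lies in $\g_{\mathcal O}$ and has non-zero image $\bar x\in\bar\g$.

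\begin{lemma} One has $\bar x\notin[f,\bar\g]$.
\end{lemma}

\begin{proof} Let $d$ run over the distinct integers $2m_i+1$ other than $p$. Consider the operator on $\g$ given by
$$\Pi=\prod_d\frac{d^2-\Omega}{d^2-p^2}.$$
It is the projection onto the sum of the simple $\s$ submodules of dimension $p$. So it commutes with $\ad f$, fixes $x$, and annihilates all elements of height $m+1$. By $(*)$ its denominators are units of $\mathcal O$, and it therefore acts on $\bar\g$.

If $\bar x=[f,y]$, we may take $y$ of height $m+1$. Then $\bar x=\Pi\bar x=[f,\Pi y]=0$, which is a contradiction.
\end{proof}

\subsection{}\label{6.3}

Each simple finite dimensional $\g$ module $\pi$ has an admissible lattice, on which $\g_{\mathcal O}$ acts by matrices over $\mathcal O$. Reduction modulo $\mathfrak m$ gives an invariant polynomial $P_\pi(y)=\tr\pi(y)^{m+1}$ on $\bar\g$.

\begin{lemma} The $P_\pi$ span the space of homogeneous invariants of degree $m+1$ on $\bar\g$.
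\end{lemma}

\begin{proof} Since $m+1<p$, polarization shows that the powers $\mu^{m+1}$ of integral weights $\mu$ span the homogeneous polynomials of degree $m+1$ on $\bar{\mathfrak h}$. Since $p\nmid|W|$, the sums $\sum_{w\in W}(w\mu)^{m+1}$ span the invariant ones.

Every $W$ orbit sum of weights is an integer combination of characters. So these sums are combinations of the restrictions of the $P_\pi$. Now apply (a) of \ref{6.1}.
\end{proof}

\subsection{}\label{6.4}

\begin{prop} If $N=p$ is prime and $(*)$ holds, then $H(\g,N)$ holds.
\end{prop}

\begin{proof} By Lemma \ref{6.2} and the last remark of \ref{6.1}, there is a homogeneous invariant $P$ with $dP_f(\bar x)\neq0$. The elements $f$ and $\bar x$ have heights $-1$ and $m$. Invariance under the maximal torus therefore forces $\deg P=m+1$.

By Lemma \ref{6.3} we may take $P=P_\pi$ for some $\pi$. Then $dP_f(\bar x)$ is the image in $k$ of $(m+1)\tr(f^mx)$, so this trace is a unit of $\mathcal O$. By $(4)$, $T_\pi(x)$ is a unit, and in particular it is non-zero. Since $x$ was arbitrary, the assertion follows from \ref{2.1}.
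\end{proof}

\section{Proof of the Theorem}

\subsection{}\label{7.1}

Consider (i). If $N=3$, then $V=\s$ and we may take $x=e$. Here $s_2(x_1,x_2)=[-h,-2f]=-4f$. Hence $T_\pi(e)=-4\tr(ef)$, which is non-zero for any non-trivial $\pi$.

Let $N=p\geq5$. If $\g$ is classical and not of type $D_{m+1}$, apply Lemma \ref{4.3} and Corollary \ref{4.4}.

In type $D_{m+1}$ one has $|W|=2^m(m+1)!$, which is prime to $p$. The integers $2m_i+1$ are odd and at most $4m-1<3p$. So $(*)$ holds and Proposition \ref{6.4} applies.

For the exceptional algebras the integers $2m_i+1$ are as follows.
$$\begin{array}{ll}
G_2:\ 3,11; & E_6:\ 3,9,11,15,17,23;\\
F_4:\ 3,11,15,23; & E_7:\ 3,11,15,19,23,27,35;\\
 & E_8:\ 3,15,23,27,35,39,47,59.
\end{array}$$
The primes $p\geq5$ in these lists are at least $11$, so they do not divide $|W|$. None of them has a proper multiple in the same list. Again $(*)$ holds, and this proves (i).

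\subsection{}\label{7.2}

Consider (ii). Let $E_m$ be the set of integers $n>m$ with $q_m(n^2)=0$. By Proposition \ref{5.4} the polynomial $q_m$ is non-zero. By Lemma \ref{4.1} it follows that $E_m$ has fewer than $m^2$ elements.

If $n\in E_m$, then $n^2-(m+1)^2$ divides the non-zero integer $q_m((m+1)^2)$, because $q_m$ has integer coefficients. From $(3)$ and $(8)$ we obtain
$$n^2\leq(m+1)^2+\tfrac13\,4^{3m^2}m^{4m^2}\leq(8m^2)^{2m^2}.$$

For $n\notin E_m$ the required assertion is Lemma \ref{4.3}. The only simple Lie algebras not in the list of (ii) are $D_{m+1}$ and the five exceptional ones. This proves (ii).

\subsection{}\label{7.3}

The largest exponent of $\mathfrak{sl}_n$, and of $\mathfrak{sp}_n$, is $m=n-1$. So (iii) follows from Lemma \ref{4.3} and Proposition \ref{5.4}. This completes the proof of Theorem \ref{1.3}.

\

\textbf{Remark}. For $\mathfrak{sl}_n$ the form $\omega_{M_n}$ spans $P^N$, so by $(7)$ the condition in Lemma \ref{4.3} is also necessary. The conjecture in type $A$ is therefore equivalent to the statement that no $q_m$ vanishes at the square of an integer greater than $m$. In each degree this is a finite question.

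\end{document}
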